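# Multiparameter tests of general relativity using principal component analysis of binaries with different mass ratios and spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component analysis (PCA) of the eight-parameter post-Newtonian (PN) test of general relativity (GR) yields three informative parameters from one binary in a ground-based detector. We show analytically that binaries with different mass ratios and spins, sharing the same deformation, supply the remaining ones. Let $\rho$ be the total inspiral signal-to-noise ratio (SNR) and $\ell$ the observed range of the logarithm of the orbital velocity. We work in the Fisher approximation and assume that the merger and ringdown determine the masses and spins. For $K$ generic binaries, the error on the $j$th PCA parameter is then bounded above and below by constant multiples of $\rho^{-1}\ell^{-1-\lceil j/\min(K,7)\rceil}$. No choice of $K$ binaries has a better exponent. The worst error falls from order $\ell^{-9}$ for one binary to $\ell^{-4}$ for three, which is the order of the *third* error of one binary. With six binaries, the full six-parameter test has the same order as a single-parameter test. We give explicit constants for five binaries of $200\,M_\odot$. We also prove that two generic inspirals determine all eight parameters without merger information.

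## I. Introduction

Gravitational waves from compact binaries test GR through the PN coefficients of the inspiral phase. A modified theory will usually change several of these coefficients, so one would like to measure all eight fractional deformation parameters together. Strong correlations make this multiparameter test uninformative for a single signal.

One remedy is to keep only the best-measured linear combinations [1, 2]. Datta, Saleem, Arun and Sathyaprakash [3] applied this PCA to Cosmic Explorer (CE) and Einstein Telescope. They considered binaries of $20$–$200\,M_\odot$ at 500 Mpc, with mass ratio 2 and spins $(0.2,0.1)$. Three of the eight combinations were measurable to 10%, as were two in the six-parameter test that starts at 1.5PN. The method has since been applied to LISA [4] and to observed catalogs [5, 6], and its geometry was studied in Ref. [7]. The recent eight-parameter analysis of GW250114 and GW250207 again finds three informative components [8].

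A second remedy is more bandwidth. Gupta *et al.* [9] showed that about 200 binaries seen by both LISA and CE would constrain all eight parameters. They argued that ground-based detectors alone cannot break the degeneracy. They combined events by adding the inverse variances of each parameter.

In this paper we combine events by multiplying their full likelihoods. This procedure is established [2, 5]. What is new is a determination of how much it gains, which turns out to be powers of the bandwidth in addition to the increase in SNR. We address four questions:

1. What sets the hierarchy of the PCA errors?
2. How does the hierarchy change with the number of distinct binaries, and what is the best possible outcome?
3. How large is the gain at a realistic bandwidth?
4. Can all eight parameters be determined without the merger and ringdown?

Our first step relates small eigenvalues to ranks of derivative matrices. This idea is known for controllability Gramians [10, 11] and kernel matrices [12, 13]. We adapt it to a marginalized Fisher matrix and then compute the ranks for the GR phase.

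Sections II and III define the waveform and the joint Fisher matrix. Section IV derives the main result, and Sec. V gives explicit bounds. Section VI treats signals without merger information, and Sec. VII summarizes the findings. No simulations are used.

## II. Parametrized inspiral phase

Let $M$ be the redshifted total mass, $\eta$ the symmetric mass ratio, $v=(\pi Mf)^{1/3}$ and $x=\ln v$. The waveform is $\tilde h=\mathcal A e^{i\Phi}$. The PN part of its inspiral phase is

$$
2\pi ft_c-\phi_c+\frac{3}{128\eta}\sum_a\phi_a(1+\delta_a)\,e_a(x),\tag{2.1}
$$

where $\delta_a$ is the deformation parameter usually written $\delta\hat\phi_a$. The operator $\mathcal D=\partial_x(\partial_x-3)=9f^2\partial_f^2$ removes $t_c$ and $\phi_c$. The functions $e_a$, their exponents $\alpha_a$ and their images $b_a=\mathcal De_a$ are:

| $a$ | 0 | 2 | 3 | 4 | $5l$ | 6 | $6l$ | 7 |
|---|---|---|---|---|---|---|---|---|
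| $e_a$ | $v^{-5}$ | $v^{-3}$ | $v^{-2}$ | $v^{-1}$ | $x$ | $v$ | $xv$ | $v^2$ |
| $\alpha_a$ | $-5$ | $-3$ | $-2$ | $-1$ | 0 | 1 | 1 | 2 |
| $b_a$ | $40v^{-5}$ | $18v^{-3}$ | $10v^{-2}$ | $4v^{-1}$ | $-3$ | $-2v$ | $-(2x+1)v$ | $-2v^2$ |

As in Ref. [3], we use the coefficients of IMRPhenomD [14]. With $\mu=\sqrt{1-4\eta}$ and $\chi_\pm=(\chi_1\pm\chi_2)/2$, they are

$$
\begin{aligned}
\phi_0&=1,\qquad \phi_2=\tfrac{3715}{756}+\tfrac{55}{9}\eta,\qquad \phi_{6l}=-\tfrac{6848}{21},\\
\phi_3&=-16\pi+\tfrac{113}{3}\mu\chi_-+\left(\tfrac{113}{3}-\tfrac{76}{3}\eta\right)\chi_+,\\
\phi_4&=\tfrac{15293365}{508032}+\tfrac{27145}{504}\eta+\tfrac{3085}{72}\eta^2-\left(\tfrac{405}{8}-200\eta\right)\chi_-^2-\tfrac{405}{4}\mu\chi_-\chi_+-\left(\tfrac{405}{8}-\tfrac52\eta\right)\chi_+^2,\\
\tfrac13\phi_{5l}&=\pi\left(\tfrac{38645}{756}-\tfrac{65}{9}\eta\right)-\left(\tfrac{732985}{2268}+\tfrac{140}{9}\eta\right)\mu\chi_--\left(\tfrac{732985}{2268}-\tfrac{24260}{81}\eta-\tfrac{340}{9}\eta^2\right)\chi_+,\\
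\phi_6&=\tfrac{11583231236531}{4694215680}-\tfrac{640}{3}\pi^2-\tfrac{6848}{21}(\gamma_E+\ln4)+\left(\tfrac{2255}{12}\pi^2-\tfrac{15737765635}{3048192}\right)\eta\\
&\quad+\tfrac{76055}{1728}\eta^2-\tfrac{127825}{1296}\eta^3+\tfrac{2270}{3}\pi\mu\chi_-+\pi\left(\tfrac{2270}{3}-520\eta\right)\chi_+,\\
\phi_7&=\pi\left(\tfrac{77096675}{254016}+\tfrac{378515}{1512}\eta-\tfrac{74045}{756}\eta^2\right)-\left(\tfrac{25150083775}{3048192}-\tfrac{26804935}{6048}\eta+\tfrac{1985}{48}\eta^2\right)\mu\chi_-\\
&\quad-\left(\tfrac{25150083775}{3048192}-\tfrac{10566655595}{762048}\eta+\tfrac{1042165}{3024}\eta^2-\tfrac{5345}{36}\eta^3\right)\chi_+ .
\end{aligned}\tag{2.2}
$$

We call $s=(\eta,\chi_+,\chi_-)$ the *configuration* of a binary. It does not include the total mass, so all binaries in Ref. [3] have the same configuration.

The inspiral ends at $Mf=0.018$, that is, at $x_c=-0.9576$. There the model joins the phase and its first derivative continuously to the later stages. After a redefinition of $t_c$ and $\phi_c$, the deformation therefore adds the phase

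$$
\psi(x)=\frac{3}{128\eta}\sum_a\phi_a\delta_ae_a(x)-A-Be^{3x}\qquad(x\le x_c),\tag{2.3}
$$

and adds nothing for $x>x_c$. The constants $A$ and $B$ are fixed by $\psi(x_c)=\psi'(x_c)=0$. We will not need the values of any coefficients fitted to numerical relativity.

## III. Joint Fisher matrix and its principal components

The inspiral of event $i$ is observed on $[x_c-\ell_i,x_c]$, where

$$
\ell_i=\tfrac13\ln\frac{0.018}{M_if_{\rm low}}
$$

is its bandwidth. For $f_{\rm low}=5$ Hz, $\ell_i$ runs from 1.20 at $20\,M_\odot$ to 0.432 at $200\,M_\odot$.

For a noise spectrum $S_n$, set $w_i(x)=12f|\tilde h_i|^2/S_n$. The inspiral SNR is given by $\rho_i^2=\int w_i\,dx$, and the total by $\rho^2=\sum_i\rho_i^2$. Unless a window is specified, integrals over $x$ cover the observed inspiral.

Let $t$ be a variation of the seven GR parameters of event $i$. The full Fisher form at the GR point is

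$$
Q_i(t,\delta)=\|t\cdot\partial\tilde h_i+i\psi_i\tilde h_i\|^2,
$$

with the usual noise-weighted norm. Marginalizing over the GR parameters gives the Schur complement $\tilde\Gamma_i$, for which $\delta^T\tilde\Gamma_i\delta=\min_tQ_i$. Two inequalities follow:

$$
\delta^T\tilde\Gamma_i\delta\le\int\psi_i^2w_i\,dx,\qquad
Q_i\ge\int(\psi_i+t\cdot\partial\Phi_i)^2w_i\,dx.\tag{3.1}
$$

The first sets $t=0$. The second discards the amplitude and post-inspiral contributions.

We assume that the events share $\delta$. Their joint Fisher matrix is then $\Gamma=\sum_i\tilde\Gamma_i$. If its eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$, with $p=8$ or $6$, the PCA errors are $\Delta_j=\lambda_j^{-1/2}$. The error on an individual parameter, with all others free, is

$$
\Delta[\delta_a]=\sup\{|\delta_a|:\ \delta^T\Gamma\delta\le1\}.\tag{3.2}
$$

Suppose the catalog contains $K$ distinct configurations $s_1,\dots,s_K$. Define the $rK\times p$ matrix

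$$
[R_r(x)]_{(i,m),a}=\phi_a(s_i)\,b_a^{(m)}(x),\qquad 1\le i\le K,\quad 0\le m<r.\tag{3.3}
$$

Let $r_j$ be the smallest $r$ for which $\operatorname{rank}R_r(x_c)\ge j$. These integers do not depend on the detector.

## IV. Bounds on the PCA parameters

### A. Variation of the errors with bandwidth

Fix the configurations and a number $L$, and suppose that $\ell_i\le\ell\le L$ for every event. Upper bounds on the errors require two further conditions. For fixed $\kappa,\Lambda>0$, each configuration must be represented by an event such that:

* **(H1)** $w_i\ge\kappa\rho^2/\ell$ on $[x_c-\kappa\ell,x_c]$.
* **(H2)** The errors on $\ln M,\eta,\chi_1,\chi_2$ in its multiparameter fit are at most $\Lambda/\rho$.

Condition H1 says that a fixed share of the SNR is spread over a fixed share of the band. Condition H2 holds whenever the undeformed post-inspiral signal alone measures the masses and spins to that accuracy.

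**Result 1.** *If $r_j$ is finite, then*

$$
\frac{c}{\rho\,\ell^{\,r_j+1}}\le\Delta_j\le\frac{C}{\rho\,\ell^{\,r_j+1}}.\tag{4.1}
$$

*The lower bound holds for any noise curve and any number of events, and $c>0$ depends only on $L$ and the smallest $\eta$. The upper bound holds under H1 and H2, and $C$ depends only on the waveform model, the configurations, $L$, $\kappa$ and $\Lambda$.*

In the proofs, $C$ denotes a constant that may change from line to line.

*Proof of the lower bound.* Put $r=r_j-1$, with $R_0$ the empty matrix. The kernel of $R_r(x_c)$ has dimension at least $p-j+1$. For a unit vector $\delta$ in this kernel, every $\mathcal D\psi_i$ has a zero of order at least $r$ at $x_c$.

We have $\psi_i''=3\psi_i'+\mathcal D\psi_i$ and $\psi_i(x_c)=\psi_i'(x_c)=0$. By induction, $\psi_i$ has a zero of order at least $r+2$. Taylor's theorem gives $|\psi_i|\le C\ell^{r+2}$ on the band. Equation (3.1) then gives $\delta^T\Gamma\delta\le C\rho^2\ell^{2r+4}$. By the Courant–Fischer theorem, $\lambda_j$ obeys the same bound. ∎

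*Proof of the upper bound.* Put $r=r_j$ and $J=[x_c-\kappa'\ell,x_c]$, where $\kappa'\le\kappa$ is chosen below. Let $g$ have unit integral on $J$ and be proportional to $[(x_c-x)(x-x_c+\kappa'\ell)]^{r+1}$. Define

$$
Y_m[F]=\int_Jg\,\partial_x^m\mathcal DF\,dx,\qquad 0\le m<r.\tag{4.2}
$$

All $m+2\le r+1$ derivatives can be moved onto $g$ without boundary terms. Since $\|g^{(k)}\|_{L^2}\le C\ell^{-k-1/2}$, the Cauchy–Schwarz inequality, H1 and Eq. (3.1) give

$$
|Y_m[\psi_i+t\cdot\partial\Phi_i]|\le C\rho^{-1}\ell^{-r-1}Q_i^{1/2}.
$$

The quantity $Y_m[t\cdot\partial\Phi_i]$ involves only the four intrinsic components of $t$. Its coefficients are averages of smooth functions and are bounded independently of $\ell$. By H2, each of those components is at most $\Lambda Q_i^{1/2}/\rho$ in magnitude. Subtracting this term and minimizing over $t$, we obtain

$$
|Y_m[\psi_i]|\le C\rho^{-1}\ell^{-r-1}(\delta^T\tilde\Gamma_i\delta)^{1/2}.
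$$

Apart from the factors $3/(128\eta_i)$, the numbers $Y_m[\psi_i]$ are the entries of $\bar R\delta$, where $\bar R=\int_JgR_r\,dx$. Summing their squares gives

$$
|\bar R\delta|^2\le C\rho^{-2}\ell^{-2r-2}\,\delta^T\Gamma\delta.\tag{4.3}
$$

The $j$th singular value of $R_r(x_c)$ is positive. Choose $\kappa'$ so that $\|R_r(x)-R_r(x_c)\|$ is at most half of it for $|x-x_c|\le\kappa'L$. The $j$th singular value of $\bar R$ is then bounded below uniformly in $\ell$. The Courant–Fischer theorem applied to Eq. (4.3) completes the proof. ∎

### B. Variation of the errors with the number of distinct binaries

Consider first one configuration with all $\phi_a\neq0$. The eight functions $b_a$ form a basis of solutions of a constant-coefficient differential equation, so their Wronskian never vanishes. Hence $r_j=j$, and the eight errors have orders $\ell^{-2},\ell^{-3},\dots,\ell^{-9}$. Further events of the same configuration increase $\rho$ but leave these exponents unchanged. Distinct configurations do change them.

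**Result 2.** *Outside a set of measure zero of $K$-tuples of configurations,*

$$
r_j=\left\lceil\frac{j}{\min(K,7)}\right\rceil\quad(p=8),\qquad
r_j=\left\lceil\frac jK\right\rceil\quad(p=6).\tag{4.4}
$$

*No $K$ configurations give a smaller $r_j$.*

*Proof.* The rank of $R_r$ is at most $n=\min(p,rK)$. If $p=8$ and $r=1$, columns $0$ and $6l$ are proportional, because $\phi_0$ and $\phi_{6l}$ are constants. In that case delete column 0 and put $n=\min(7,K)$. These rank bounds prove the last assertion.

It remains to show that the rank $n$ is attained. Every minor is a polynomial in the variables $(\mu,\chi_+,\chi_-)$ of the $K$ binaries. It therefore suffices to find an $n\times n$ minor that is not the zero polynomial.

Set $\chi_-=0$, so that the minors become polynomials in $\eta$ and $\chi_+$. Make the formal substitution $\eta=T^3$, $\chi_+=T$, with an independent variable $T_i$ for each binary. By Eq. (2.2), the degrees are:

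| $a$ | 0 | $6l$ | 2 | 3 | 4 | $5l$ | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\deg_T\phi_a$ | 0 | 0 | 3 | 4 | 6 | 7 | 9 | 10 |

List the available columns in this order and keep the first $n$. Cut them into consecutive blocks $B_1,\dots,B_q$ of length $r$, where the last may be shorter and $q\le K$. For binary $i\le q$, keep the rows $m<|B_i|$. The Laplace expansion of this minor is

$$
\sum_{(S_1,\dots,S_q)}\pm\prod_{i=1}^q\Big[W(S_i)\prod_{a\in S_i}\phi_a(T_i)\Big].\tag{4.5}
$$

The sum runs over partitions of the kept columns with $|S_i|=|B_i|$. Here $W(S)$ is the Wronskian of $\{b_a:a\in S\}$ at $x_c$.

Order monomials by their degree in $T_q$, then in $T_{q-1}$, and so on. The highest possible monomial arises only from the partition $S_i=B_i$. This is because the only tie in degree, between columns $0$ and $6l$, lies inside $B_1$. The minor is therefore nonzero if every $W(B_i)$ is nonzero.

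For $i>1$, the block consists of exponentials with distinct exponents, so $W(B_i)$ is a nonzero multiple of a Vandermonde determinant. For $B_1$, let $P(z)=\prod_{a\in B_1\setminus\{6l\}}(z-\alpha_a)$. Then $W(B_1)$ is a nonzero multiple of

$$
e^{-x}P(\partial_x)\big[(2x+1)e^x\big]\Big|_{x_c}=(2x_c+1)P(1)+2P'(1).
$$

If $6\in B_1$, then $P$ has a simple zero at 1 and this expression is nonzero. Otherwise it vanishes only if

$$
\sum_{a\in B_1\setminus\{6l\}}\frac1{1-\alpha_a}=-x_c-\tfrac12=0.4576.
$$

The sums that occur are $0,\frac16,\frac5{12},\frac34,\frac54,\frac94$ for $p=8$, and $0,\frac13,\frac56,\frac{11}6$ for $p=6$. None has this value. ∎

Results 1 and 2 together give our main result. For the eight-parameter test with $K$ generic configurations, under H1 and H2,

$$
\boxed{\ \Delta_j\asymp\rho^{-1}\,\ell^{-1-\lceil j/\min(K,7)\rceil}\ }\tag{4.6}
$$

where $\asymp$ denotes the two-sided bound of Eq. (4.1). The powers of $1/\ell$ are:

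| $K$ | $\Delta_1$ | $\Delta_2$ | $\Delta_3$ | $\Delta_4$ | $\Delta_5$ | $\Delta_6$ | $\Delta_7$ | $\Delta_8$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
| 2 | 2 | 2 | 3 | 3 | 4 | 4 | 5 | 5 |
| 3 | 2 | 2 | 2 | 3 | 3 | 3 | 4 | 4 |
| 4 | 2 | 2 | 2 | 2 | 3 | 3 | 3 | 3 |
| $\ge7$ | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 3 |

A single-parameter test has error $\Gamma_{aa}^{-1/2}\ge\Delta_1\ge c/(\rho\ell^2)$. For $p=6$ and $K\ge6$, all six simultaneous errors have this same order.

For $p=8$ and $K\ge7$, the same holds for $\delta_2,\delta_3,\delta_4,\delta_{5l},\delta_6$ and $\delta_7$. Indeed, at $r=1$ the only dependence among the columns of $\bar R$ is between $0$ and $6l$. These six parameters are thus bounded linear functions of $\bar R\delta$, and Eq. (4.3) applies.

Some analyses deform only the nonspinning part of each coefficient. Three generic mass ratios still give $r_8=3$ in that convention. To see this, repeat the proof with degrees in $\eta$ and the blocks $\{0,3,6l\}$, $\{2,5l\}$, $\{4,7,6\}$. The sum to be checked is then $\frac12$.

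### C. Composition of the leading PCA parameter

For $K=1$, the form $\Gamma$ is $O(\rho^2\ell^6)$ on the kernel of $R_1(x_c)$, while $\lambda_1\asymp\rho^2\ell^4$. The leading eigenvector therefore equals the normalized row $(\phi_ab_a)$ up to $O(\ell)$.

This gives a check on the relevance of the expansion to real signals. For a nonspinning equal-mass binary, the normalized row at $v=0.35$ is

$$(0.826,\ 0.293,\ -0.445,\ 0.057,\ -0.151,\ 0.084,\ -0.014,\ -0.030).$$

The leading eigenvector reported for GW250114 in Table I of Ref. [8] is

$$(0.832,\ 0.289,\ -0.436,\ 0.056,\ -0.148,\ 0.092,\ -0.023,\ -0.030).$$

With the single number $v$ chosen to fit, all eight entries agree to 0.01. The proofs do not use this comparison.

## V. Explicit bounds for binaries of $200\,M_\odot$

We now compute constants for $M=200\,M_\odot$ and $f_{\rm low}=5$ Hz, the heaviest CE case of Ref. [3]. We prove lower bounds for the configuration used there and upper bounds for a catalog of five binaries. All eight parameters are free in both cases. The quantity $\sigma$ is defined in Eq. (5.5).

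**Table I.** Bounds on the marginalized errors $\Delta[\delta_a]$.

| $a$ | One configuration, any number of events | Five binaries |
|---|---|---|
| 0 | $>2.5\times10^5/\rho$ | $<370\,\sigma$ |
| 2 | $>3.0\times10^7/\rho$ | $<280\,\sigma$ |
| 3 | $>1.0\times10^8/\rho$ | $<105\,\sigma$ |
| 4 | $>2.0\times10^9/\rho$ | $<32\,\sigma$ |
| $5l$ | $>1.8\times10^9/\rho$ | $<300\,\sigma$ |
| 6 | no bound derived | $<250\,\sigma$ |
| $6l$ | $>3.8\times10^9/\rho$ | $<1.2\times10^4\,\sigma$ |
| 7 | $>3.2\times10^9/\rho$ | $<100\,\sigma$ |

### A. Lower bounds for one configuration

Put $h=0.217$ and $y=x-x_c+h$, so that the band lies in $|y|\le h$. The center $y=0$ corresponds to $v_m=0.309$. If all $\phi_a\ne0$, the possible phases $\psi$ are exactly the exponential polynomials with exponent list

$$(-5,-3,-2,-1,0,0,1,1,2,3)$$

that have a double zero at $y=h$. We construct one that is very small throughout the band.

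Let $y_1,\dots,y_9$ be the zeros of $\Omega(y/h)$, counted with multiplicity, where

$$
\Omega(u)=u(u^2-1)^2(u^2-\tfrac17)(u^2-\tfrac12).
$$

On $[0,1]$, $|\Omega|$ has three local maxima. They lie at $u=0.191$, $0.550$ and $0.846$, with values $0.00874$, $0.00844$ and $0.00845$. Thus $|\Omega|<0.009$ on $[-1,1]$.

The Harish-Chandra–Itzykson–Zuber formula [15] states that

$$
\det[e^{\beta_iy_j}]_{i,j\le n}=\frac{\prod_{i<j}(\beta_j-\beta_i)(y_j-y_i)}{1!\,2!\cdots(n-1)!}\,H_n,\qquad
H_n=\int_{U(n)}e^{\sum_{ij}\beta_i|U_{ij}|^2y_j}\,dU,
$$

where $dU$ is the normalized Haar measure.

For $a\ne6$, let $F_a$ be the exponential polynomial that vanishes at the nine nodes and has unit coefficient of $e^{\alpha_ay}$. For $a=5l,6l$, normalize the coefficient of $ye^{\alpha_ay}$ instead. By Cramer's rule, $F_a$ is the ratio of a $10\times10$ determinant, with tenth node $y$, to a $9\times9$ determinant. Passing to the limit of repeated nodes and exponents gives

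$$
|F_a(y)|=\frac{\Pi_a\,h^9\,|\Omega(y/h)|}{9!}\,\frac{H_{10}}{H_9}.\tag{5.1}
$$

Here $\Pi_a$ is the product of $|\alpha_a-\beta|$ over the listed exponents $\beta\ne\alpha_a$, with multiplicity.

The nine nodes sum to zero, so Jensen's inequality gives $H_9\ge1$.

To bound $H_{10}$, put $\xi_i=\sum_j|U_{ij}|^2y_j$ and note that $\sum_i|\beta_i|=18$. By convexity,

$$
e^{\sum_i\beta_i\xi_i}\le\sum_i\frac{|\beta_i|}{18}\,e^{18\,\mathrm{sgn}(\beta_i)\,\xi_i}.
$$

Each row $(|U_{ij}|^2)_j$ is uniformly distributed on the simplex. The average of $e^{\pm18\xi_i}$ is therefore $\sum_k(\pm18)^k\,\mathsf h_k\,9!/(k+9)!$, where $\mathsf h_k$ is the coefficient of $z^k$ in $\prod_{j=1}^{10}(1-y_jz)^{-1}$.

The fixed nodes consist of zero and four opposite pairs. Hence $|\mathsf h_k|$ is at most the coefficient of $z^k$ in $(1-hz)^{-1}(1-h^2z^2)^{-4}$. Since $9!/(k+9)!\le10^{-k}$,

$$
H_{10}\le(1-1.8h)^{-1}\big[1-(1.8h)^2\big]^{-4}<3.19.
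$$

Equation (5.1) now gives $|F_a|<8.5\times10^{-14}\,\Pi_a$ on the band. Taking $\psi$ proportional to $F_a$ in Eqs. (3.1) and (3.2), we find for any noise curve

$$
\Delta[\delta_a]>\left[8.5\times10^{-14}\,\Pi_a\,\frac{3|\phi_a|\,v_m^{\alpha_a}}{128\eta}\,\rho\right]^{-1}.\tag{5.2}
$$

The configuration of Ref. [3] has $\eta=2/9$, $\chi_+=0.15$ and $\chi_-=0.05$. None of its coefficients vanishes, and the required values are:

| $a$ | 0 | 2 | 3 | 4 | $5l$ | $6l$ | 7 |
|---|---|---|---|---|---|---|---|
| $\Pi_a$ | 1209600 | 17280 | 2160 | 384 | 180 | 288 | 1680 |
| $\phi_a$ | 1 | 6.272 | $-44.83$ | 42.79 | 335.7 | $-326.1$ | 214.2 |

Substituting them in Eq. (5.2) gives the lower bounds in Table I.

### B. Upper bounds for five binaries

Take equal component spins $\chi_1=\chi_2=\chi$. Binaries 1, 2 and 3 have $\eta=1/4$ and $\chi=0.8,-0.8,0$. Binaries 4 and 5 have $\eta=1/10$ and $\chi=0.8,-0.8$.

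Let $J$ be the window of width $d=0.28$ centered on $\bar x=-\ln3$. It lies inside the band. With $y=x-\bar x$, define $Y_0$ and $Y_1$ by Eq. (4.2), now using

$$
g=e^{-y}G(y),\qquad G(y)=\frac{140}{d}\left(\frac14-\frac{y^2}{d^2}\right)^3 .
$$

The function $G$ is even and has unit integral. Consequently, with no approximation,

$$
\int_Jg\,b_a^{(m)}dx=\omega_a\,b_a^{(m)}(\bar x),\qquad \omega_a=\int G\cosh[(\alpha_a-1)y]\,dy\ge1.
$$

This includes $a=6l$, since the term odd in $y$ integrates to zero.

Put $z_a=\omega_a\delta_a$, so that $|\delta_a|\le|z_a|$. Define $N_i=3b_0(\bar x)/(128\eta_i)\ge911$ and $C_a=\phi_ab_a(\bar x)/b_0(\bar x)$. Then

$$
u_i\equiv\frac{Y_0[\psi_i]}{N_i}=\sum_aC_az_a,\qquad
u_i'\equiv\frac{Y_1[\psi_i]}{N_i}=\sum_a\hat\alpha_aC_az_a.\tag{5.3}
$$

Here $\hat\alpha_a=\alpha_a$, except that $\hat\alpha_{6l}=1+2/(2\bar x+1)=-0.6705$. Equation (2.2) gives $C_0=1$, $C_{6l}=-0.01339$ and:

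| | $\eta=1/4$ | $\eta=1/10$ |
|---|---|---|
| $C_2$ | $0.32209$ | $0.27626$ |
| $C_3$ | $-0.46542+0.29012\chi$ | $-0.46542+0.32531\chi$ |
| $C_4$ | $0.05709-0.06173\chi^2$ | $0.04434-0.06219\chi^2$ |
| $C_{5l}$ | $-0.14344+0.22773\chi$ | $-0.14659+0.27116\chi$ |
| $C_6$ | $0.07573-0.13503\chi$ | $0.04175-0.15184\chi$ |
| $C_7$ | $-0.02585+0.10982\chi$ | $-0.02353+0.15701\chi$ |

Two quantities describe the quality of the data. The first is the window SNR $\rho_J$, defined by $\rho_J^2=d\min_i\min_Jw_i$. The second is the smallest number $\tau$ such that

$$
|Y_m[t\cdot\partial\Phi_i]|\le5^mN_i\,\tau\,Q_i^{1/2}\qquad(m=0,1)\tag{5.4}
$$

for all $(t,\delta)$ and all five events. It is the 1-$\sigma$ accuracy with which the measured masses and spins predict $f^2\partial_f^2\Phi$ and its slope near $v=1/3$, relative to the Newtonian terms.

Integration by parts turns $Y_0$ and $Y_1$ into integrals against

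$$e^{-y}(G''+G'-2G)\quad\text{and}\quad -e^{-y}(G'''-3G'+2G).$$

For $k=0,1,2,3$, the numbers $d^{k+1/2}\|G^{(k)}\|_{L^2}$ are less than $1.28$, $5.05$, $33.5$ and $317.5$. Applied to $\psi_i+t\cdot\partial\Phi_i$, the two functionals are thus bounded by $520\,Q_i^{1/2}/\rho_J$ and $16750\,Q_i^{1/2}/\rho_J$. Using Eq. (5.4) and minimizing over $t$ gives

$$
|u_i|\le\sigma q_i,\qquad|u_i'|\le5\sigma q_i,\qquad \sigma=\frac{3.7}{\rho_J}+\tau,\tag{5.5}
$$

where $q_i^2=\delta^T\tilde\Gamma_i\delta$.

By Eq. (3.2), it suffices to bound the $z_a$ when $\sum_iq_i^2\le1$. We work in units of $\sigma$. A linear combination of the $u_i$ is then bounded by the Euclidean norm of its coefficients, and a combination of the $u_i'$ by five times that norm.

*Terms quadratic in spin.* We have $u_1+u_2-2u_3=-0.07901z_4$. Hence $|z_4|\le\sqrt6/0.07901<32$.

*Terms linear in spin.* Define

$$
(X_3,X_5,X_6,X_7)=(0.29012z_3,\ 0.22773z_{5l},\ -0.13503z_6,\ 0.10982z_7).
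$$

Put $O=(u_1-u_2)/1.6$ and $E=(u_4-u_5)/1.6-\frac{527}{470}O$. The last factor cancels $z_3$ exactly. Define $O'$ and $E'$ in the same way from the $u_i'$. Then

$$
\begin{aligned}
O&=X_3+X_5+X_6+X_7,&|O|&\le0.884,\\
O'&=-2X_3+X_6+2X_7,&|O'|&\le4.42,\\
E&=0.06945X_5+0.00319X_6+0.30841X_7,&|E|&\le1.33,\\
E'&=0.00319X_6+0.61682X_7,&|E'|&\le6.65.
\end{aligned}
$$

The solution and the resulting bounds are

$$
\begin{aligned}
X_6&=0.341(2O+O')-9.817E+2.698E',&|X_6|&<33.2,\\
X_5&=14.40E-7.20E'-0.023X_6,&|X_5|&<68,\\
X_7&=1.621E'-0.0052X_6,&|X_7|&<10.97,\\
X_3&=\tfrac12(X_6+2X_7-O'),&|X_3|&<29.8.
\end{aligned}
$$

Therefore $|z_3|<105$, $|z_{5l}|<300$, $|z_6|<250$ and $|z_7|<100$.

*Dependence on mass ratio.* The combination

$$
u_3-\tfrac12(u_4+u_5)=0.04583z_2+0.05255z_4+0.00315z_{5l}+0.03398z_6-0.00233z_7
$$

is at most $\sqrt{3/2}$ in magnitude. This gives $|z_2|<280$.

*The two constant coefficients.* The combination

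$$
5u_3+u_3'=0.6442z_2-1.3963z_3+0.2284z_4-0.7172z_{5l}+0.4544z_6-0.05797z_{6l}-0.1810z_7
$$

is at most 10 in magnitude. This gives $|z_{6l}|<1.2\times10^4$. Finally, $|u_3|\le1$ gives $|z_0|<370$, which completes Table I. ∎

### C. Size of the gain

At equal total SNR, the ratio of the bounds in Table I depends on the data only through $\rho\sigma$. As an illustration, $\rho_J\ge\rho/10$ and $\tau\le60/\rho$ give $\rho\sigma<100$. Six coefficients then improve by more than $10^3$, and the 2PN and 3.5PN coefficients by more than $10^5$. We have not computed $\rho_J$ or $\tau$ for a particular detector.

The gain requires the joint matrix. For a single event, Eq. (5.2) gives $\Delta[\delta_{6l}]>1.7\times10^{10}\,\eta_i/\rho_i$. Adding the inverse variances of the *same five events*, as in Ref. [9], would therefore report an error above $1.7\times10^9/\rho$. The joint error is below $1.2\times10^4\sigma$.

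## VI. Determining the number of inspirals needed without merger information

If only a 3.5PN phase is observed, a change in any of the four intrinsic parameters can be absorbed into $\delta$. One generic binary then leaves four directions unmeasured at any SNR.

**Result 3.** *For two generic configurations, the inspiral phases alone make the $8\times8$ matrix $\Gamma$ positive definite. This holds for any bands of positive width, without H1 or H2.*

*Proof.* Suppose $\delta^T\Gamma\delta=0$. By Eq. (3.1), each binary has a variation $t$ with $\psi+t\cdot\partial\Phi=0$ on its band. The functions $e_a$, $1$, $f$ and the fitted inspiral powers $f^{4/3},f^{5/3},f^2$ of IMRPhenomD are linearly independent. We may therefore set the coefficient of each $e_a$ to zero. With $\epsilon=dM/(3M)$ and $\nu=d\eta/\eta$, this gives

$$
\phi_a(\delta_a+\alpha_a\epsilon-\nu)+d\phi_a+\epsilon\,\phi_{6l}\,\mathbf 1_{a=6}=0.\tag{6.1}
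$$

Two binaries give 16 homogeneous linear equations in 16 unknowns. Their determinant is a rational function of the variables $(\mu,\chi_+,\chi_-)$ of the two binaries. It suffices to show that only the zero solution exists at one point, which need not be physical.

The equations for $a=0$ and $6l$ read $\delta_0=5\epsilon+\nu$ and $\delta_{6l}=\nu-\epsilon$. Both binaries thus have the same $\epsilon$ and $\nu$. The function $\eta\,\partial_\eta\phi_2/\phi_2$ is strictly increasing, so the equations for $a=2$ force $\nu=0$ when $\eta_1\ne\eta_2$.

Give binary 1 the mass ratio $\eta=2/9$. Then

$$
\begin{aligned}
\phi_3&=-50.2655+32.0370\chi_++12.5556\chi_-,\\
\tfrac13\phi_{5l}&=155.549-254.763\chi_+-108.881\chi_-.
\end{aligned}
$$

These have independent spin gradients. Choose their common zero, $(\chi_+,\chi_-)\simeq(12.1576,-27.0182)$. At this point $(\phi_4,\phi_6,\phi_7)\simeq(-780,2070,3530)$, and all three are nonzero.

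The equations for $a=3$ and $5l$ force the spin variations of binary 1 to vanish. Its remaining equations give

$$
\delta_4=\epsilon,\qquad\delta_7=-2\epsilon,\qquad\delta_6=-\epsilon\,[1+\phi_{6l}/\phi_6(s_1)].
$$

For binary 2, the equations for $a=4$ and $7$ now read $d\phi_4=d\phi_7=0$. The spin part of $\phi_4$ is a quadratic form with determinant $500\eta^2\neq0$, and $\phi_7$ is a nonconstant affine function of the spins. Their gradients are independent for generic $s_2$, so the spin variations of binary 2 also vanish.

The equation for $a=6$ becomes $\epsilon\,\phi_{6l}[1-\phi_6(s_2)/\phi_6(s_1)]=0$, so $\epsilon=0$ for generic $s_2$. The equations for $a=3$ and $5l$ of binary 2 then give $\delta_3=\delta_{5l}=0$. All unknowns vanish. ∎

The last step uses the 3PN logarithm. Without it, a common rescaling of all total masses could be absorbed into $\delta$ for any catalog of 3.5PN phases.

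## VII. Conclusion

We have determined the order of every PCA error in the multiparameter PN test, for any number of generic binaries. The answers to the questions of Sec. I are as follows.

1. The hierarchy is set by the ranks of the matrices in Eq. (3.3). For one binary, each successive PCA parameter costs one more power of the bandwidth (Sec. IV A).
2. With $K\le7$ generic binaries, each power yields $K$ parameters until all are accounted for, and this is optimal. Three binaries measure all eight parameters at the order at which one binary measures three. Six binaries perform the six-parameter test at the order of a single-parameter test (Sec. IV B).
3. At $200\,M_\odot$, five specified binaries reduce the errors on six coefficients by more than $10^3$, and on two of them by more than $10^5$, whenever $\rho\sigma\le100$ (Sec. V).
4. Two generic inspirals determine all eight parameters without merger information, whereas one 3.5PN inspiral does not (Sec. VI).

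The degeneracy of the multiparameter test can thus be lifted within a single frequency band.

Like Refs. [3, 9], these results use the Fisher approximation. They also require deformations shared among events, which is not true of every modified theory [16]. A known nonzero overall factor for each event is allowed, since it does not change the ranks.

The constants in the upper bounds grow as the configurations approach one another. The five-binary catalog was chosen for ease of calculation, and its elimination uses the fact that only $\phi_4$ is quadratic in spin in Eq. (2.2). We have not shown that the astrophysical population gives 10% accuracy on all eight parameters. That requires evaluating the joint matrix for a population model.
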